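\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}_\infty}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\dkl}[2]{D_{\rm kl}\left(#1\,\|\,#2\right)}
\newcommand{\dsy}[2]{D_{\rm kl}^{\rm sy}\left(#1\,\|\,#2\right)}

\title{A Short Proof of the Contraction Inequality\\ for Locally Private Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many lower bounds for locally private estimation rest on an inequality of
Duchi, Jordan and Wainwright, which bounds the symmetrized KL divergence
between two outputs of an $\alpha$-private channel in terms of the squared
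total variation distance between the inputs. We prove it in one paragraph,
directly from the definition of privacy. The proof holds on arbitrary
measurable spaces and removes the factor $\min\{4,e^{2\alpha}\}$ from the
bound. The same argument gives the variational form of the inequality with a
constant four times smaller. We also show that the hypercube form is false as
originally stated, and we derive a corrected form that covers its original
applications.
\end{abstract}

\section{Introduction}

A basic question in private statistics is how much information survives when
individuals randomize their data before releasing it, as in the survey
technique of Warner~\cite{Warner}. Duchi, Jordan and Wainwright~\cite{DJW}
answered it with a contraction inequality. Their main
theorem~\cite[Theorem~1]{DJW} states that if an $\alpha$-differentially private
channel maps the distributions $P_1,P_2$ to $M_1,M_2$, then
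\begin{equation}
\label{eq:djw}
\dkl{M_1}{M_2}+\dkl{M_2}{M_1}
\le \min\{4,e^{2\alpha}\}\,(e^\alpha-1)^2\tv{P_1-P_2}^2 .
\end{equation}
The square on the total variation distance is what makes the resulting minimax
rates sharp.

The original proof chooses conditional densities $q(z\mid x)$ for the channel
and forms their lower envelope $\inf_x q(z\mid x)$. One lemma compares the
difference of the output densities with this envelope, by two separate
estimates. A second lemma handles the logarithm, and the envelope is then
integrated. Duchi and Ruan~\cite{DR} later proved a $\chi^2$ analogue, on which
Asoodeh and Zhang~\cite[Theorem~2]{AZ} built to obtain
\begin{equation}
\label{eq:az}
\chi^2(M_1\,\|\,M_2)\le e^{-\alpha}(e^\alpha-1)^2\min\{4t^2,t\},
\qquad t=\tv{P_1-P_2}.
\end{equation}
This is much better than~\eqref{eq:djw} for large $\alpha$, but does not
recover its constant for small $\alpha$. Issartel and
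Roueff~\cite[Lemma~3]{IR} prove a related bound, with a KL divergence on the
right, without using conditional densities.

A second line of work concerns likelihood ratios. Privacy amplification by
subsampling~\cite{KLNRS} says that a record used only with probability $t$ has
privacy level $\log(1+(e^\alpha-1)t)$. Balle, Barthe and Gaboardi~\cite{BBG}
prove this by splitting off the common part of two distributions and mixing it
back into one side. The same ratio bound follows from the nonlinear contraction
of hockey-stick divergences due to Zamanlooy et al.~\cite{ZADC}; see also
Nuradha, George and Hirche~\cite{NGH}, whose bounds on KL divergence are linear
in $t$. Finally, Dwork, Rothblum and Vadhan~\cite[Lemma~III.2]{DRV} showed that
a likelihood ratio within $\delta$ of one gives a KL divergence of order
$\delta^2$.

\subsection{Our contributions}

We show that~\eqref{eq:djw} follows from a comparison of total masses. The
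positive and negative parts of $P_1-P_2$ have equal mass. We add a multiple of
$P_2$ to the negative part until it is $e^\alpha$ times as heavy as the
positive part. Privacy then orders the images of these two measures, and this
ordering bounds the likelihood ratio $dM_1/dM_2$.

The ratio bound itself is not new. It is the amplification bound above, our
mass comparison is a compressed form of the argument of~\cite{BBG}, and the
bound can also be extracted from an intermediate step
in~\cite[Appendix~A]{DJW}. Our last line is the calculation of~\cite{DRV}. The
contribution is the resulting proof of~\eqref{eq:djw}, which to our knowledge
has not been recorded. It uses no auxiliary lemmas, no conditional densities,
and no supremum or infimum over inputs.

Section~\ref{sec:main} contains the entire proof. The rest of the paper shows
what else the same step gives: a sharpening of~\eqref{eq:az} in
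Section~\ref{sec:large}, the variational bound behind the private Fano method
in Section~\ref{sec:fano}, and a corrected bound for the private Assouad method
in Section~\ref{sec:assouad}. Proofs of these further results are in the
appendices.

\paragraph{Notation:}
A finite signed measure $\xi$ has Jordan decomposition $\xi=\xi^+-\xi^-$, and
$\mu\le\nu$ means that $\mu(S)\le\nu(S)$ for every measurable $S$. The total
variation distance $\tv{P-P'}=\sup_S|P(S)-P'(S)|$ is the common mass of
$(P-P')^+$ and $(P-P')^-$. We write $\dkl{M}{M'}=\int\log(dM/dM')\,dM$ and
$\dsy{M}{M'}=\dkl{M}{M'}+\dkl{M'}{M}$. The set $\B$ consists of the measurable
functions from the input space to $[-1,1]$.

\section{Background and problem formulation}

Let $\X$ and $\Z$ be arbitrary measurable spaces. A \emph{channel} is a Markov
kernel $Q$ from $\X$ to $\Z$. It acts linearly on finite signed measures by
$Q\mu(S)=\int Q(S\mid x)\,d\mu(x)$.

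\begin{definition}
For $\alpha\ge0$, the channel $Q$ is \emph{$\alpha$-private} if
\begin{equation}
\label{eq:private}
Q(S\mid x)\le e^\alpha\,Q(S\mid x')
\quad\text{for all $x,x'\in\X$ and all measurable $S\subset\Z$.}
\end{equation}
\end{definition}

The basic example is \emph{randomized response} on $\{-1,1\}$, which keeps its
input with probability $e^\alpha/(e^\alpha+1)$ and flips it otherwise. Its
output satisfies $\E[Z\mid X]=\tau X$, where throughout
\[
\tau=\frac{e^\alpha-1}{e^\alpha+1}.
\]
A \emph{sequentially interactive} $\alpha$-private mechanism draws each $Z_i$
by applying to $X_i$ an $\alpha$-private channel that may depend measurably on
the earlier outputs $Z_{1:i-1}$.

\section{Bounds on pairwise divergences: the main inequality}

\subsection{The inequality and its proof}
\label{sec:main}

Since $\min\{4,e^{2\alpha}\}\ge1$, the following theorem
implies~\eqref{eq:djw}.

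\begin{theorem}
\label{thm:main}
Let $Q$ be $\alpha$-private for some $\alpha\ge0$, let $P_1,P_2$ be
distributions on $\X$, and put $M_i=QP_i$. Then
\[
\dkl{M_1}{M_2}+\dkl{M_2}{M_1}\le(e^\alpha-1)^2\tv{P_1-P_2}^2 .
\]
\end{theorem}

\begin{proof}
For finite nonnegative measures $\mu,\nu$ on $\X$,
integrating~\eqref{eq:private} against $d\mu(x)\,d\nu(x')$ shows that
\begin{equation}
\label{eq:mass}
Q\mu\le Q\nu\quad\text{whenever}\quad\nu(\X)=e^\alpha\mu(\X).
\end{equation}
Let $t=\tv{P_1-P_2}$ and $\delta=(e^\alpha-1)t$. The measures
\[
\mu=(P_1-P_2)^+\qquad\text{and}\qquad\nu=(P_1-P_2)^-+\delta P_2
\]
have masses $t$ and $e^\alpha t$, and $\mu-\nu=P_1-(1+\delta)P_2$. Hence
$M_1\le(1+\delta)M_2$, and by symmetry $M_2\le(1+\delta)M_1$. So
$L=dM_1/dM_2$ can be taken with values in $[(1+\delta)^{-1},1+\delta]$. Both
$|L-1|$ and $|\log L|$ are then at most $\delta$, and
\[
\dkl{M_1}{M_2}+\dkl{M_2}{M_1}=\int(L-1)\log L\;dM_2\le\delta^2. \qedhere
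\]
\end{proof}

\paragraph{Remarks:}
The leading constant $1$ cannot be replaced by a smaller universal constant.
For randomized response applied to the two point masses, $t=1$ and the left
side equals $2\alpha\tau$, which is asymptotic to $(e^\alpha-1)^2$ as
$\alpha\downarrow0$.

Duchi et al.\ compare their theorem with the lemma of~\cite{DRV}, which on its
own gives no dependence on $t$. The proof shows that the missing factor $t^2$
appears as soon as that calculation is run with the ratio bound
$1+(e^\alpha-1)t$ in place of $e^\alpha$.

\subsection{A refinement for large $\alpha$}
\label{sec:large}

The last line of the proof bounds $|L-1|$ by its maximum. Using its mean
instead gives the following corollary, whose second bound contains~\eqref{eq:az}
with $2$ in place of $4$.

\begin{corollary}
\label{cor:large}
In the setting of Theorem~\ref{thm:main}, with $t=\tv{P_1-P_2}$,
\begin{align*}
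\dsy{M_1}{M_2}&\le2\tau t\log\bigl(1+(e^\alpha-1)t\bigr)
\le\frac{2(e^\alpha-1)^2}{e^\alpha+1}\,t^2,\\
\chi^2(M_1\,\|\,M_2)&\le e^{-\alpha}(e^\alpha-1)^2\min\{2t^2,t\}.
\end{align*}
\end{corollary}

\noindent
The proof is in Appendix~\ref{app:large}. For randomized response applied to
point masses, the first inequality is an equality at every $\alpha$.

\section{Bounds on sums of divergences: Fano's method}
\label{sec:fano}

In high-dimensional problems one must control many pairs of distributions at
once. Applying the mass comparison to linear combinations of their differences
gives a variational bound.

\begin{theorem}
\label{thm:var}
Let $Q$ be $\alpha$-private, and let $P_k,P_k'$, $k=1,\dots,N$, be
distributions on $\X$. Then
\[
\sum_{k=1}^N\dsy{QP_k}{QP_k'}
\le\frac{(e^\alpha-1)^2}{4}\,\sup_{\gamma\in\B}\sum_{k=1}^N
\left(\int\gamma\,d(P_k-P_k')\right)^2 .
\]
\end{theorem}

\noindent
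The proof is in Appendix~\ref{app:var}.

\paragraph{Remarks:}
The case $N=1$ is exactly Theorem~\ref{thm:main}. Taking every $P_k'$ to be the
mixture $N^{-1}\sum_lP_l$ and dividing by $N$ gives~\cite[Theorem~2]{DJW}, with
its right side divided by four. Edmonds, Nikolov and
Ullman~\cite[Lemma~11]{ENU} give a bound of this type for general pairs, with
constant $O(\alpha^2)$.

\section{Bounds on the hypercube: Assouad's method}
\label{sec:assouad}

For $v\in\{-1,1\}^d$, let $X_1,\dots,X_n$ be independent with
$X_i\sim P_{v,i}$, and let $M_v^n$ be the law of $Z_{1:n}$ under a sequentially
interactive $\alpha$-private mechanism. In this section we take the output
spaces to be standard Borel, so that the chain rule for KL divergence applies.
Let $M^n_{\pm j}$ and $P_{\pm j,i}$ be the averages of $M^n_v$ and $P_{v,i}$
over all $v$ with $v_j=\pm1$.

\subsection{A corrected bound on paired divergences}

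The third divergence inequality of Duchi et al.~\cite[Theorem~3]{DJW} asserts
that
\begin{equation}
\label{eq:djw3}
\sum_{j=1}^d\dsy{M^n_{+j}}{M^n_{-j}}
\le2(e^\alpha-1)^2\sum_{i=1}^n\sup_{\gamma\in\B}\sum_{j=1}^d
\left(\int\gamma\,d(P_{+j,i}-P_{-j,i})\right)^2 .
\end{equation}
Acharya et al.~\cite{ACLST} pointed out a gap in its proof, which treats $X_i$
as independent of $Z_{1:i-1}$ under a mixture over $v$. In fact the statement
fails, even for i.i.d.\ data and without interaction.

\begin{example}
Let $\alpha>0$, $d=3$ and $n=2$, and let $P_{v,i}$ be the distribution on
$\{-1,1\}$ with mean $v_1v_2(1+v_3)/2$. Fixing one coordinate of $v$ leaves at
least one of $v_1,v_2$ free, so every $P_{\pm j,i}$ is uniform and the right
side of~\eqref{eq:djw3} is zero. Under randomized response, however,
$\E[Z_1Z_2]$ equals $\tau^2$ if $v_3=1$ and $0$ if $v_3=-1$. Thus
$M^2_{+3}\ne M^2_{-3}$, and the left side is positive.
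\end{example}

The remedy is to compare neighboring vertices before averaging, as Acharya,
Canonne, Sun and Tyagi~\cite{ACST} do. Let $v^{\oplus j}$ be $v$ with its $j$th
sign flipped, and define
\[
\Gamma_{v,i}^2=\sup_{\gamma\in\B}\sum_{j=1}^d
\left(\int\gamma\,d(P_{v,i}-P_{v^{\oplus j},i})\right)^2 .
\]

\begin{theorem}
\label{thm:cube}
Every sequentially interactive $\alpha$-private mechanism satisfies
\[
\sum_{j=1}^d\dsy{M^n_{+j}}{M^n_{-j}}
\le\frac{(e^\alpha-1)^2}{2}\sum_{i=1}^n\frac1{2^d}\sum_v\Gamma_{v,i}^2 .
\]
\end{theorem}

\noindent
Appendix~\ref{app:cube} derives this from Theorem~\ref{thm:var}.

\subsection{Some applications of the corrected bound}

Inequality~\eqref{eq:djw3} is applied to two problems in~\cite{DJW}, and
Theorem~\ref{thm:cube} supplies the required divergence bound in both.

\paragraph{Density estimation:}
If each $P_{v,i}$ is an affine function of $v$, then
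$P_{v,i}-P_{v^{\oplus j},i}=v_j(P_{+j,i}-P_{-j,i})$. In this case
\eqref{eq:djw3} holds, with $1/2$ in place of $2$. The densities
$1+\sum_jv_jg_j$ of~\cite[Appendix~G]{DJW} have this form.

\paragraph{Logistic regression:}
The family in~\cite[Appendix~F]{DJW} is
$P_v(x,y)\propto\exp(\eta\,y\,v^\top x/2)$ on $\{-1,1\}^d\times\{-1,1\}$, with
$\eta\in[0,1]$. Under $P_v$, the variables
\[
h_j=1-\frac{dP_{v^{\oplus j}}}{dP_v}=1-e^{-\eta v_jyx_j},\qquad j=1,\dots,d,
\]
are independent and centered, with variance $2(\cosh\eta-1)\le2\eta^2$.
Bessel's inequality, used as in~\cite{ACST}, gives
$\Gamma^2_{v,i}=\sup_{\gamma\in\B}\sum_j(\E_{P_v}[\gamma h_j])^2\le2\eta^2$.
The summed divergences are therefore at most $n(e^\alpha-1)^2\eta^2$, which is
the bound used in~\cite{DJW}.

\section{Conclusions}

A private channel orders any two nonnegative measures whose masses differ by a
factor of $e^\alpha$. One application of this fact, together with symmetry,
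proves the pairwise contraction inequality, and the same step applied to linear
combinations proves the variational one. Interaction requires only the chain
rule in addition, provided that the chain rule is applied before averaging over
the hypercube.

\appendix

\section{Proof of Corollary~\ref{cor:large}}
\label{app:large}

Let $\xi=P_1-P_2$, and let $\delta$ and $L$ be as in the proof of
Theorem~\ref{thm:main}. By~\eqref{eq:mass} we have
$Q\xi^\pm\le e^\alpha Q\xi^\mp$, which rearranges to
$\pm(M_1-M_2)\le\tau\,Q(\xi^++\xi^-)$. The right side has mass $2\tau t$, so
$\tv{M_1-M_2}\le\tau t$; this is the total variation contraction of Kairouz, Oh
and Viswanath~\cite{KOV}. Consequently, any measurable $f$ with values in an
interval of length $w$ satisfies
\[
\int f\,d(M_1-M_2)\le\tau tw .
\]
For $f=\log L$ the integral is $\dsy{M_1}{M_2}$, and
$w=2\log(1+\delta)\le2\delta$. For $f=L$ it is $\chi^2(M_1\,\|\,M_2)$, and
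$w=1+\delta-(1+\delta)^{-1}\le\min\{2\delta,\,e^\alpha-e^{-\alpha}\}$. To
finish, note that
$\tau(e^\alpha-1)\le\tau(e^\alpha-e^{-\alpha})=e^{-\alpha}(e^\alpha-1)^2$.
\qed

\section{Proof of Theorem~\ref{thm:var}}
\label{app:var}

Let $\Gamma^2$ be the supremum in the theorem, and put
$\delta=(e^\alpha-1)\Gamma/2$. Fix $u\in\mathbb{R}^N$ with $\|u\|_2\le1$. The
signed measure $\xi=\sum_ku_k(P_k-P_k')$ has total mass zero, so $\xi^+$ and
$\xi^-$ have a common mass $t$. By Cauchy--Schwarz,
$2t=\sup_{\gamma\in\B}\int\gamma\,d\xi\le\Gamma$. For any distribution $P$,
applying~\eqref{eq:mass} with $\mu=\xi^+$ and $\nu=\xi^-+(e^\alpha-1)tP$ gives
\begin{equation}
\label{eq:lin}
\sum_{k=1}^Nu_k(QP_k-QP_k')\le(e^\alpha-1)t\,QP\le\delta\,QP .
\end{equation}

By~\eqref{eq:mass}, any two output distributions are within a factor $e^\alpha$
of each other. So $QP_k$ and $QP_k'$ have positive densities $m_k$ and $m_k'$
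with respect to $QP_1$. Let $m_*$ be the pointwise minimum of these $2N$
functions. In~\eqref{eq:lin}, let $P$ run through the $2N$ inputs and let $u$
run through the rational points of the unit ball. These are countably many
inequalities, so $\sum_k(m_k-m_k')^2\le\delta^2m_*^2$ almost everywhere. The
mean value theorem for the logarithm now gives
\[
\sum_{k=1}^N(m_k-m_k')\log\frac{m_k}{m_k'}
\le\sum_{k=1}^N\frac{(m_k-m_k')^2}{m_*}\le\delta^2m_* .
\]
Integrating against $QP_1$ proves the theorem, because $m_*\le m_1=1$. \qed

\section{Proof of Theorem~\ref{thm:cube}}
\label{app:cube}

Write $Q_i^z$ for the channel used at step $i$ after the history
$Z_{1:i-1}=z$. For a fixed vertex $v$, the observation $X_i$ is independent of
$Z_{1:i-1}$, so the conditional law of $Z_i$ given this history is
$Q_i^zP_{v,i}$. The chain rule, followed by Theorem~\ref{thm:var} for each
$Q_i^z$, gives
\[
\sum_{j=1}^d\dkl{M_v^n}{M^n_{v^{\oplus j}}}
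=\sum_{i=1}^n\int\sum_{j=1}^d
\dkl{Q_i^zP_{v,i}}{Q_i^zP_{v^{\oplus j},i}}dM_v^{i-1}(z)
\le\frac{(e^\alpha-1)^2}{4}\sum_{i=1}^n\Gamma_{v,i}^2 .
\]
Joint convexity of the KL divergence, applied in each of the two directions,
gives
\[
\dsy{M^n_{+j}}{M^n_{-j}}\le\frac1{2^{d-1}}\sum_v\dkl{M_v^n}{M^n_{v^{\oplus j}}}.
\]
Summing over $j$ and substituting the previous bound proves the theorem. \qed

\end{document}
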